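\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\BL}{\mathrm B}
\newcommand{\la}{\lessapprox}

\title{Bilinear cone restriction estimates using refined decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove bilinear extension estimates for the truncated cone in $\R^n$, $n\ge4$, with data in $L^q$. For $p>2+\frac{4(3n-7)}{(n-1)(5n-12)}$ we find, up to the endpoint, all $q$ for which the estimate holds. In every dimension we also obtain estimates below the exponent $\frac{2(n-1)}{n-2}$, where linear estimates fail. The proofs combine refined decoupling with incidence bounds for light rays. The full ranges use the Kakeya and square function theorems announced in 2026, and a smaller sharp range is independent of them.
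\end{abstract}
\maketitle

\section{Introduction and main results}

This article studies restriction to the cone at exponents that linear estimates cannot reach. For $n\ge3$ and $f$ supported in $\mathbb A=\{\xi\in\R^{n-1}:1\le|\xi|\le2\}$, let
\[
Ef(x)=\int e^{i(x'\cdot\xi+x_n|\xi|)}f(\xi)\,d\xi,\qquad x=(x',x_n)\in\R^n .
\]
Stein's cone restriction conjecture \cite{St} says that $E:L^q\to L^p$ is bounded exactly when
\begin{equation}\label{lin}
p>p_c:=\frac{2(n-1)}{n-2},\qquad q'\le\frac{n-2}{n}\,p .
\end{equation}
Barcel\'o \cite{Ba} proved it for $n=3$, and Wolff \cite{Wo} for $n=4$. Ou and Wang \cite{OW} settled $n=5$. In higher dimensions they obtained the $L^p\to L^p$ bound for $p>2\cdot\frac{3n+1}{3n-3}$ ($n$ odd) and $p>2\cdot\frac{3n}{3n-4}$ ($n$ even), later improved by X.~Wang \cite{W1}. In October 2026, OpenAI \cite{OAI} released a proof of the local smoothing conjecture in all dimensions (see also \cite{W2}). It yields the restriction conjecture for the sphere \cite{Ch}, and hence all of \eqref{lin}, by Nicola's slicing theorem \cite{Ni}.

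The linear range therefore cannot be enlarged, but there is a stronger problem behind it. We say that $\BL(q,p)$ holds if, for each $s>0$,
\[
\big\||Ef_1Ef_2|^{1/2}\big\|_{L^p(\R^n)}\le C_s\|f_1\|_q^{1/2}\|f_2\|_q^{1/2}
\]
whenever the supports of $f_1,f_2$ lie in $\mathbb A$ and are \emph{$s$-separated}, that is, $\big|\frac{\xi_1}{|\xi_1|}-\frac{\xi_2}{|\xi_2|}\big|\ge s$ for $\xi_i\in\operatorname{supp}f_i$. If $\BL$ holds near a pair $(q,p)$ satisfying \eqref{lin}, then the linear estimate holds at that pair; see \cite{TVV} and \cite[Section 6]{OW}. Wolff \cite{Wo} proved $\BL(2,p)$ for $p>\frac{2(n+2)}n$, and Tao \cite{T2} added the endpoint. For $n\ge4$ and $q>2$, the best range we know of comes from interpolating Wolff's theorem with the full linear conjecture. It is
\begin{equation}\label{old}
p>p_c,\qquad \frac{n+2}p+\frac{n-4}q<n-2 .
\end{equation}
We improve both conditions in \eqref{old}. Put
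\[
p_1=2\cdot\frac{3n+1}{3n-3},\qquad p_2=2+\frac{4(3n-7)}{(n-1)(5n-12)} .
\]

\begin{theorem}\label{main}
Let $n\ge4$ and $p>p_2$. Then $\BL(q,p)$ holds whenever
\begin{equation}\label{range}
\frac{n+2}p+\frac nq<n\qquad\text{and}\qquad\frac{n+2}p+\frac{n-3}q<n-\frac32 .
\end{equation}
\end{theorem}

Apart from the case of equality, these conditions cannot be relaxed.

\begin{theorem}\label{nec}
Let $n\ge3$. If $\BL(q,p)$ holds, then both inequalities in \eqref{range} hold with $\le$ in place of $<$, and
\[
p\ge p_*:=2\cdot\frac{2n-1}{2n-3}.
\]
\end{theorem}

The first condition in \eqref{range} is familiar from the paraboloid \cite{TVV}. For $q>2$ the other two are more restrictive than their counterparts there, and we are not aware of an earlier appearance of them. They come from the light rays on a one-sheeted hyperboloid, in the spirit of Guth's regulus example \cite{Gu}. In low dimensions the exponents are as follows.
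\[
\begin{array}{c|cccc}
n&p_c&p_1&p_2&p_*\\ \hline
4&3&26/9&17/6&14/5\\
5&8/3&8/3&34/13&18/7\\
6&5/2&38/15&112/45&22/9
\end{array}
\]
So for $4\le n\le6$, Theorem \ref{main} is sharp on a range that goes below $p_c$. The next result crosses $p_c$ in every dimension.

\begin{theorem}\label{below}
Let $n\ge4$. Then $\BL(p,p)$ holds for all $p>2+\dfrac{2}{n-2+8^{-n}}$.
\end{theorem}

Interpolated with Wolff's theorem and the trivial estimate $\BL(1,\infty)$, this gives $\BL$ near every pair in \eqref{lin} with $p<\infty$. Thus Theorem \ref{below} strengthens the cone restriction conjecture in all dimensions $n\geq4$.

Theorem \ref{main} uses the Kakeya maximal theorem in $\R^{n-1}$. Theorem \ref{below} also uses Temur's square function theorem \cite{Te}. Both inputs rest on the recent manuscript \cite{OAI}, and they are stated in Section \ref{pre}. \emph{Theorem \ref{nec}, and Theorem \ref{main} in the range $p>p_1$, use neither of them.} That part of Theorem \ref{main} already contains the main theorem of \cite{OW}, and improves it for even $n\ge6$.

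Our results suggest the following statement.

\begin{conjecture}\label{conj}
$\BL(q,p)$ holds whenever $p>p_*$ and \eqref{range} is satisfied.
\end{conjecture}

For $n=3$ this follows from Wolff's theorem. For $n\ge4$ we prove it when $p>p_2$, and we have not been able to decide it for $p_*<p\le p_2$.

The strategy of combining refined decoupling, an $L^2$ bound and a two-ends incidence estimate is due to Wang and Wu \cite{WW}. Gan, He, Li and Wu \cite{GHLW} adapted it to local smoothing, using hairbrushes of light rays and transversal slabs inside $R^{1/2}$-cubes. The relation between tubes and cubes, and the fact that a transversal tube crosses a light cone only once, come from \cite{Wo}. The mixed norm in our induction is from \cite{Gu}. The main new ingredient is Proposition \ref{key}, which controls an unsymmetric product of two waves by the interaction of their tubes.

Section \ref{pre} collects the tools. Section \ref{local} states a local estimate and proves Proposition \ref{key}. Section \ref{inc} contains the incidence bounds, and Section \ref{ind} the induction. Theorems \ref{main} and \ref{below} are deduced in Section \ref{global}, and Theorem \ref{nec} is proved in Section \ref{ex}.

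\section{Preliminaries}\label{pre}

\subsection{Notations}
We write $m=n-2$, so that $p_c/2=\frac{m+1}m$. Until Section \ref{ex}, $n\ge4$. We fix $s$ and a small $\delta>0$, and take $R$ large in terms of them. Constants in $\lesssim$ and $\sim$ may depend on $n,s,\delta$ and the exponents. We write $A\la B$ for $A\lesssim R^{C\delta}B$ with $C=C(n)$. When the data have $L^2$ norm $\lesssim1$, a term that is $O_M(R^{-M})$ for every $M$ is called negligible and is omitted.

$B_R$ is a cube of side $R$. A \emph{$\rho$-cube} is a member of the dyadic subdivision of $B_R$ whose side lies in $(\rho/2,\rho]$. The letter $Q$ denotes $R^{1/2}$-cubes, and $\lambda S$ is the concentric dilate of a cube $S$. We set
\[
\|f\|_{*}^2=\|f\|_{*,R}^2=R^{m/2}\sup_{\omega\in S^{n-2}}\int_{|\xi/|\xi|-\omega|\le R^{-1/2}}|f|^2 .
\]
Then $\|f\|_2\lesssim\|f\|_{*,r}\lesssim\|f\|_{*,R}$ for $1\le r\le R$. These norms are unchanged by modulation, so we may assume that $B_R$ is centered at the origin.

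\subsection{Wave packet decomposition}
Let $f$ be supported in $\{\frac12\le|\xi|\le3\}$. Take a maximal $R^{-1/2}$-separated set $\{\omega_\theta\}\subset S^{n-2}$, and a standard smooth partition of unity $\{\psi_\theta\}$ on this annulus, adapted to sectors of angular radius $2R^{-1/2}$ about the $\omega_\theta$. Only sectors with $\psi_\theta f\ne0$ are used. Let $\eta$ be a Schwartz function on $\R^{n-1}$ with Fourier support in the unit ball and $\sum_{v\in\mathbb Z^{n-1}}\eta(\cdot-v)=1$. Put $\eta_v=\eta(R^{-1/2}\cdot-v)$ and $g_\theta=E(\psi_\theta f)(\cdot,0)$. To each pair $(\theta,v)$ we attach a tube $T$, a function $f_T$ and a weight $w_T$ by
\begin{gather*}
T=\{x\in B_R:|x'+x_n\omega_\theta-R^{1/2}v|\le R^{1/2+\delta}\},\\
Ef_T(\cdot,0)=\eta_vg_\theta,\qquad w_T=\int|\eta_v||g_\theta|^2 .
\end{gather*}
Then $f=\sum f_T$, and $f_T$ is supported within $R^{-1/2}$ of $\operatorname{supp}\psi_\theta f$. For $|t|\le R$, the kernel of $e^{it|\xi|}\psi_\theta$ decays rapidly away from the plate with center $-t\omega_\theta$, radius $R^{1/2}$, and thickness $1$ in the direction $\omega_\theta$. Hence $Ef_T$ is negligible on $B_R\setminus T$, and so is the sum of these tails.

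For any set of tubes $\T$, Plancherel and Cauchy--Schwarz show that $f_\T=\sum_{T\in\T}f_T$ satisfies
\begin{equation}\label{orth}
\|f_\T\|_2^2\lesssim\sum_{T\in\T}w_T,\qquad \|f_\T\|_*\lesssim\|f\|_*,\qquad
\sum_vw_{(\theta,v)}\lesssim\|\psi_\theta f\|_2^2\lesssim R^{-m/2}\|f\|_*^2 .
\end{equation}
If $S\subset B_R$ is a cube of side $\rho\gtrsim R^{1/2}$, then
\begin{equation}\label{rev}
\sum_{T\cap S\ne\emptyset}w_T\lesssim\rho^{-1}\int_{R^{2\delta}S}|Ef|^2 .
\end{equation}
Indeed, fix $t$ in the time interval of $S$. The function $g_\theta$ is the convolution of $Ef(\cdot,t)$ with a kernel concentrated on the $R^{1/2}$-ball about $t\omega_\theta$. So for $T$ meeting $S$, cutting $Ef(\cdot,t)$ off to the projection of $R^{2\delta}S$ changes $w_T$ negligibly. Now sum over $T$ by Plancherel and average in $t$.

We split $f_T$ further by multiplying $Ef_T(y,0)$ by $\tilde\eta(y\cdot\omega_\theta-j)$, $j\in\mathbb Z$. Here $\tilde\eta$ is a one-dimensional version of $\eta$ with Fourier support in $[-\frac1{10},\frac1{10}]$. This gives $f_T=\sum_Pf_P$ with $\sum_P\|f_P\|_2^2\lesssim w_T$. On $B_R$, the wave $Ef_P$ is negligible outside the plank
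\[
P=\{x\in B_R:|x'+x_n\omega_\theta-R^{1/2}v|\le\tfrac12R^{1/2+\delta},\ |x'\cdot\omega_\theta+x_n-j|\le R^\delta\}.
\]
The set $P^*=\{x\in T:|x'\cdot\omega_\theta+x_n-j|\le2R^\delta\}$ contains every point of $B_R$ within $\sqrt n$ of $P$.

\subsection{Quoted theorems}
The first is the version for the cone of the refined decoupling theorem of \cite{GIOW}. See \cite{Ha} and \cite[Theorem 2.1]{GHLW}.

\begin{quoted}\label{RD}
Let $W_R$ be a standard rapidly decaying weight adapted to $B_R$. Let $\mathbb P$ be a set of planks for which the norms $\|Ef_P\|_{L^{2n/m}(W_R)}$ are comparable. If $Y\subset B_R$ is a union of unit cubes, each meeting at most $M$ planks of $\mathbb P$, then
\[
\int_Y\Big|\sum_{P\in\mathbb P}Ef_P\Big|^{2n/m}\la M^{2/m}\sum_{P\in\mathbb P}\|Ef_P\|_{L^{2n/m}(W_R)}^{2n/m}.
\]
\end{quoted}

We have $|Ef_P|\lesssim R^{-m/4}\|f_P\|_2$ and $\|Ef_P\|_{L^2(W_R)}^2\lesssim R\|f_P\|_2^2$. So, after dyadic pigeonholing, for any set of planks with $\|f_P\|_2^2\le\sigma$ and the same hypothesis on $Y$,
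\begin{equation}\label{rd}
\int_Y\Big|\sum_PEf_P\Big|^{2n/m}\la(M\sigma)^{2/m}\sum_P\|f_P\|_2^2 .
\end{equation}

The second is the Kakeya maximal theorem. It follows from \cite{OAI} by the classical implications recalled in \cite{T1}.

\begin{quoted}\label{Kak}
For $g$ on $\R^{n-1}$, let $\mathcal K_hg(\omega)$ be the supremum of the averages of $|g|$ over tubes of length $1$ and radius $h$ parallel to $\omega$. Then $\|\mathcal K_hg\|_{L^{n-1}(S^{n-2})}\le C_\epsilon h^{-\epsilon}\|g\|_{L^{n-1}}$ for all $\epsilon>0$.
\end{quoted}

We need it in dual form. For $y\in\R^{n-1}$ let
\[
\phi_\theta(y)=R^{-1-m/2}\big(1+R^{-1}|y\cdot\omega_\theta|+R^{-1/2}|y-(y\cdot\omega_\theta)\omega_\theta|\big)^{-10n}.
\]
Rescaling Theorem \ref{Kak} and decomposing the tails dyadically gives
\[
\sum_\theta\|g*\phi_\theta\|_\infty^{m+1}\la R^{m/2-(m+1)}\|g\|_{m+1}^{m+1}.
\]
If $\|f\|_2\lesssim1$, then $\sum_\theta\|\psi_\theta f\|_2^{2+2/m}\lesssim R^{-1/2}\|f\|_*^{2/m}$. By duality and H\"older's inequality, positive measures $\mu_\theta$ on $\R^{n-1}$ of mass $\lesssim R\|\psi_\theta f\|_2^2$ therefore satisfy
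\begin{equation}\label{dual}
\int_{\R^{n-1}}\Big(\sum_\theta\mu_\theta*\phi_\theta\Big)^{\frac{m+1}m}\la\|f\|_*^{2/m}.
\end{equation}

The third is \cite[Theorem 1]{Te}, which is deduced there from \cite{OAI}.

\begin{quoted}\label{SF}
Let $F_\theta$ be Schwartz functions on $\R^n$ with Fourier support in the set where $|\xi|\sim1$, $|\xi/|\xi|-\omega_\theta|\lesssim R^{-1/2}$ and $|\xi_n-|\xi||\lesssim R^{-1}$. Then
\[
\Big\|\sum_\theta F_\theta\Big\|_{p_c}\la\Big\|\Big(\sum_\theta|F_\theta|^2\Big)^{1/2}\Big\|_{p_c}.
\]
\end{quoted}

\section{A local bilinear estimate for the cone}\label{local}

We consider three pairs $(q,p)$. In the first two,
\begin{equation}\label{pq}
p=2+\frac4{n+\beta(n-3)},\qquad1-\frac2q=\beta\Big(1-\frac2p\Big).
\end{equation}
\begin{itemize}
\item[(i)] $\beta=\frac12$, so that $p=p_1$.
\item[(ii)] $\beta=\frac{2m}{3m-1}$, so that $p=p_2$.
\item[(iii)] $q=p=2+\frac2{m+c}$, where $c=8^{-n}$.
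\end{itemize}
In each case $2\le q\le p$. The pairs \eqref{pq} satisfy $\frac{n+2}p+\frac{n-3}q=n-\frac32$.

\begin{theorem}\label{loc}
Let $(q,p)$ be one of these pairs, and let $U_1,U_2\subset\mathbb A$ be $s$-separated. If $f_i$ is supported in the $R^{-1/4}$-neighborhood of $U_i$, then for every cube $B_R$ and every $\epsilon>0$,
\begin{equation}\label{loceq}
\int_{B_R}|Ef_1Ef_2|^{p/2}\le C_{\epsilon,s}R^\epsilon\prod_{i=1}^2\Big(\|f_i\|_2^{2/q}\|f_i\|_{*,R}^{1-2/q}\Big)^{p/2}.
\end{equation}
\end{theorem}

Case (i) uses only Theorem \ref{RD}. Case (ii) also uses Theorem \ref{Kak}, and case (iii) uses all three quoted theorems.

In the rest of this section, $f_1,f_2$ have $L^2$ norm $\lesssim1$ and $\frac s2$-separated supports in $\{\frac12\le|\xi|\le3\}$. Given sets $\T_i$ of tubes of $f_i$, we write
\begin{equation}\label{notation}
u_i=\sum_{T\in\T_i}Ef_{i,T},\qquad D_i(Q)=\sum_{T\in\T_i,\ T\cap Q\ne\emptyset}w_T .
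\end{equation}
On $Q$ we have $u_i=Eh_{i,Q}$, where $h_{i,Q}$ is the sum over the tubes meeting $Q$, and $\|h_{i,Q}\|_2^2\lesssim D_i(Q)$. Hence
\begin{equation}\label{L2}
\int_Q|u_i|^2\lesssim R^{1/2}D_i(Q),\qquad\sup_Q|u_i|^2\lesssim D_i(Q).
\end{equation}

\begin{proposition}\label{key}
Let $Y$ be the union of a family $\Q$ of $R^{1/2}$-cubes. Then
\[
\int_Y|u_1|^2|u_2|^{4/n}\la\Big(\sum_{T\in\T_1}w_T\Big)^{m/n}\Big(\sum_{Q\in\Q}D_1(Q)D_2(Q)\Big)^{2/n},
\]
and likewise with the indices exchanged.
\end{proposition}

\begin{proof}
Split the tubes of $\T_1$ into planks and discard those with negligible $\|f_P\|_2$. Put $G=\sum_P\|f_P\|_2^2\mathbf 1_{P^*}$. Where $G=0$, $u_1$ is negligible. The rest of $Y$ is covered by $O(\log R)$ sets $Y_\gamma=\{x\in Y:G(x)\sim\gamma\}$.

Sort the planks into $O(\log R)$ classes with $\|f_P\|_2^2\sim\sigma$. A unit cube meeting $Y_\gamma$ meets $\lesssim\gamma/\sigma$ planks of such a class. So \eqref{rd} gives
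\begin{equation}\label{k1}
\int_{Y_\gamma}|u_1|^{2n/m}\la\gamma^{2/m}\sum_{T\in\T_1}w_T .
\end{equation}

Next let $\omega$ be the direction of one of these planks. The map $\xi\mapsto\xi-|\xi|\omega$ is injective off the ray through $\omega$. Its Jacobian $1-\omega\cdot\xi/|\xi|$ is $\gtrsim1$ on $\operatorname{supp}h_{2,Q}$. By Plancherel,
\[
\int_{\R^{n-1}}|Eh_{2,Q}(y,t-y\cdot\omega)|^2\,dy\lesssim\|h_{2,Q}\|_2^2\qquad\text{for all }t\in\R .
\]
Hence $\int_{P^*\cap Q}|u_2|^2\la D_2(Q)$. If $P^*$ meets $Q$, so does the tube from which $P$ came. Therefore $\int_QG|u_2|^2\la D_1(Q)D_2(Q)$, and
\begin{equation}\label{k2}
\int_{Y_\gamma}|u_2|^2\la\gamma^{-1}\sum_{Q\in\Q}D_1(Q)D_2(Q).
\end{equation}
By H\"older's inequality, $\int_{Y_\gamma}|u_1|^2|u_2|^{4/n}$ is at most the product of \eqref{k1} to the power $m/n$ and \eqref{k2} to the power $2/n$. The powers of $\gamma$ cancel, and we sum over $\gamma$.
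\end{proof}

\section{Incidence estimates for light rays}\label{inc}

Let $f_1,f_2$ be as in Theorem \ref{loc}, normalized so that $\|f_i\|_2=1$. Put $\Lambda_i=\|f_i\|_*\gtrsim1$. Let $\bar D_i(Q)$ be the sum of $w_T$ over \emph{all} tubes of $f_i$ that meet $Q$. Put $d(Q,Q_0)=1+R^{-1/2}\operatorname{dist}(Q,Q_0)$.

\begin{lemma}\label{brush}
For every $Q_0$,
\[
\sum_{T\cap Q_0\ne\emptyset}w_T\sum_{Q\cap T\ne\emptyset}d(Q,Q_0)^m\,\bar D_2(Q)\la\Lambda_1^2,
\]
where $T$ runs over the tubes of $f_1$. The same holds with the indices exchanged.
\end{lemma}

\begin{proof}
The tubes meeting both $Q_0$ and $Q$ have directions in a cap of radius $\la d(Q,Q_0)^{-1}$. By \eqref{orth} their total weight is $\la d(Q,Q_0)^{-m}\Lambda_1^2$. So it is enough to prove $\sum_{Q\in\mathcal C}\bar D_2(Q)\la1$, where $\mathcal C$ is the set of cubes joined to $Q_0$ by a tube of $f_1$. For this we show that each tube of $f_2$ meets $\la1$ cubes of $\mathcal C$.

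Let $z$ be the center of $Q_0$ and $\rho=R^{1/2+\delta}$. Suppose that a tube of $f_2$ with direction $\omega_2$ meets two cubes of $\mathcal C$. Their centers are $z+t(-\omega,1)+O(\rho)$ and $z+\tilde t(-\tilde\omega,1)+O(\rho)$, where $\omega,\tilde\omega$ are directions of tubes of $f_1$. On the tube of $f_2$, the vector $x'+x_n\omega_2$ is constant up to $O(\rho)$. Hence $y=t(\omega_2-\omega)$ and $\tilde y=\tilde t(\omega_2-\tilde\omega)$ satisfy $|y-\tilde y|\lesssim\rho$.

Since $y\cdot\omega_2=\frac t2|\omega_2-\omega|^2$ and $|\omega_2-\omega|\ge s/4$, we have
\[
t=\frac{|y|^2}{2\,y\cdot\omega_2},\qquad|y\cdot\omega_2|\ge\frac s8|y| ,
\]
and similarly for $\tilde t,\tilde y$. The function $|y|^2/(2y\cdot\omega_2)$, set equal to $0$ at the origin, is Lipschitz on this double cone. Thus $|t-\tilde t|\lesssim\rho$, and the two cubes are within $O(\rho)$ of each other.
\end{proof}

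The letter $B$ will denote $R^{1-\delta}$-cubes. For a tube $T$ of $f_1$, let $B(T)$ be a cube that maximizes
\[
M_T(B)=\sum_{Q\subset B,\ Q\cap T\ne\emptyset}\bar D_2(Q).
\]
We say that $T$ is \emph{related} to $B$ if $B$ equals or touches $B(T)$. For tubes of $f_2$ we make the same definition using $\bar D_1$. Each tube is related to at most $3^n$ cubes.

\begin{lemma}\label{count}
Fix $B$. Let $\T_1$ be a set of tubes of $f_1$, none related to $B$, and let $\T_2$ be any set of tubes of $f_2$. Let $\Q$ consist of $N$ cubes $Q\subset B$ with $D_1(Q)\sim a$ and $D_2(Q)\sim b$. Then
\begin{gather}
R^{m/2}a^2bN\la\Lambda_1^2,\label{H}\\
a^{m+2}bN^{m+1}\la\Lambda_1^2,\qquad ab^{m+2}N^{m+1}\la\Lambda_2^2 .\label{Kw}
\end{gather}
Moreover, by Theorem \ref{Kak},
\begin{equation}\label{Ks}
a^{m+1}N^m\la\Lambda_1^2,\qquad b^{m+1}N^m\la\Lambda_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu(T)$ be the number of cubes of $\Q$ that meet $T$. Then $\sum_{\T_1}w_T\nu(T)\sim aN$ and $\sum_{\T_1}w_T\lesssim1$. By H\"older's inequality,
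\begin{equation}\label{jensen}
\sum_{T\in\T_1}w_T\,\nu(T)^k\gtrsim(aN)^k\qquad(k\ge1).
\end{equation}

Let $Q_0\in\Q$ and $T\in\T_1$. The cubes in $B(T)$ are at distance $\gtrsim R^{1-\delta}$ from $Q_0$. So the inner sum in Lemma \ref{brush} is
\[
\gtrapprox R^{m/2}M_T(B(T))\ge R^{m/2}M_T(B)\gtrsim R^{m/2}b\,\nu(T).
\]
Summing Lemma \ref{brush} over $Q_0\in\Q$ gives $R^{m/2}b\sum_{\T_1}w_T\nu(T)^2\la N\Lambda_1^2$. Together with \eqref{jensen} this is \eqref{H}.

For $K\ge1$, the number of cubes $Q$ meeting $T$ with $d(Q,Q_0)\le K$ is $\la K$. Hence the sum of $d(Q,Q_0)^m$ over pairs of cubes of $\Q$ meeting $T$ is $\gtrapprox\nu(T)^{m+2}$. Summing Lemma \ref{brush} over $Q_0\in\Q$ now gives $b\sum_{\T_1}w_T\nu(T)^{m+2}\la N\Lambda_1^2$. Together with \eqref{jensen} this is the first bound in \eqref{Kw}.

Finally, for $f_1$ let $\mu_\theta$ have mass $Rw_{(\theta,v)}$ at each point $R^{1/2}v$, and put $H=\sum_\theta\mu_\theta*\phi_\theta$. Group the cubes $Q$ into columns parallel to the $x_n$-axis. A tube meets $\la1$ cubes of a column. So on the base of a column, which has measure $\sim R^{(m+1)/2}$,
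\[
H\gtrapprox R^{-m/2}\sum_{Q\text{ in the column}}D_1(Q).
\]
It follows that $\sum_QD_1(Q)^{\frac{m+1}m}\la\int H^{\frac{m+1}m}$, and \eqref{dual} gives the first bound in \eqref{Ks}.

The last two arguments did not use the relation, so they also apply with the indices exchanged.
\end{proof}

\section{Main inductive argument}\label{ind}

We now prove Theorem \ref{loc}. Keep the normalization of Section \ref{inc}, and put $\Theta=(\Lambda_1\Lambda_2)^{(1-2/q)p/2}\gtrsim1$. The main step is the following bound.

\begin{proposition}\label{far}
Let $B,\T_1,\T_2$ be as in Lemma \ref{count}, and let $u_1,u_2$ be given by \eqref{notation}. Then $\int_B|u_1u_2|^{p/2}\la\Theta$.
\end{proposition}

\subsection{Proposition \ref{far} implies Theorem \ref{loc}}
Let $\mathcal A(R)$ be the best constant in \eqref{loceq} with $C_{\epsilon,s}R^\epsilon$ removed. Trivially $\mathcal A(R)\lesssim R^n$. Let $f_i^B$ be the sum of $f_{i,T}$ over the tubes related to $B$. Then
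\[
Ef_1Ef_2=Ef_1^B\,Ef_2^B+E(f_1-f_1^B)\,Ef_2+Ef_1^B\,E(f_2-f_2^B).
\]
On $B$, the last two terms are covered by Proposition \ref{far} and its symmetric version. There are $\la1$ cubes $B$.

For large $R$, the function $f_i^B$ is supported in the $(R^{1-\delta})^{-1/4}$-neighborhood of $U_i$. By \eqref{orth}, $\|f_i^B\|_{*,R^{1-\delta}}\lesssim\Lambda_i$ and $\sum_B\|f_i^B\|_2^2\lesssim1$. Since $p\ge q$,
\[
\sum_B\int_B|Ef_1^BEf_2^B|^{p/2}\lesssim\mathcal A(R^{1-\delta})\,\Theta\sum_B\big(\|f_1^B\|_2\|f_2^B\|_2\big)^{p/q}\lesssim\mathcal A(R^{1-\delta})\,\Theta .
\]
Thus $\mathcal A(R)\lesssim\mathcal A(R^{1-\delta})+R^{C\delta}$. After $O_\delta(\log\log R)$ iterations we obtain $\mathcal A(R)\lesssim(\log R)^{C_\delta}R^{C\delta}$. As $\delta$ is arbitrary, Theorem \ref{loc} follows.

\subsection{Cases (i) and (ii)}
By \eqref{L2} we may discard the cubes on which $D_1$ or $D_2$ is below $R^{-100n}$. After pigeonholing, it is enough to integrate over the union $Y$ of a family $\Q$ as in Lemma \ref{count}. Proposition \ref{key} and \eqref{L2} give
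\[
\int_Y|u_1|^2|u_2|^{4/n}\la(abN)^{2/n},\quad
\int_Y|u_1|^{4/n}|u_2|^2\la(abN)^{2/n},\quad
\int_Y|u_2|^2\lesssim R^{1/2}bN .
\]
Let $\kappa=\beta(m-1)/2$, so that $0\le2\kappa\le m$ and $\frac p2-1=\frac2{n+2\kappa}$. Apply H\"older's inequality to the three integrals, with the weights
\[
\frac{n(1+2\kappa/m)}{2(n+2\kappa)},\qquad\frac{n(1-2\kappa/m)}{2(n+2\kappa)},\qquad\frac{2\kappa}{n+2\kappa}.
\]
These add up to $1$, and they give the exponent $p/2$ to both $|u_1|$ and $|u_2|$. Hence
\[
\int_Y|u_1u_2|^{p/2}\la\big[abN\,(R^{1/2}bN)^\kappa\big]^{p/2-1}.
\]
By \eqref{pq}, $\Theta=(\Lambda_1\Lambda_2)^{\beta(p/2-1)}$. So it remains to show that
\begin{equation}\label{goal}
abN\,(R^{1/2}bN)^\kappa\la(\Lambda_1\Lambda_2)^\beta .
\end{equation}

In case (i), multiply the $(m-1)$-th power of \eqref{H}, the first bound in \eqref{Kw}, and the $m$-th power of the second. The result is
\[
a^{4m}(bN)^{4m+m(m-1)}R^{m(m-1)/2}\la(\Lambda_1\Lambda_2)^{2m},
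\]
which is the $4m$-th power of \eqref{goal}. In case (ii), do the same with \eqref{Ks} in place of \eqref{Kw}. The result is
\[
a^{3m-1}(bN)^{3m-1+m(m-1)}R^{m(m-1)/2}\la(\Lambda_1\Lambda_2)^{2m},
\]
which is the $(3m-1)$-th power of \eqref{goal}. This proves Proposition \ref{far} in cases (i) and (ii).

\subsection{Case (iii)}
Here we apply Proposition \ref{key} at several scales. We first need a substitute for \eqref{Ks} on small cubes.

\begin{lemma}\label{small}
Let $f$ be supported in $\{\frac12\le|\xi|\le3\}$ with $\|f\|_2\lesssim1$, and let $1\le\rho\le R^{1/2}$. For any grid of cubes $S\subset3B_R$ of side $\rho$,
\[
\sum_S\Big(\rho^{-1}\int_S|Ef|^2\Big)^{\frac{m+1}m}\la\|f\|_*^{2/m}.
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be a Schwartz function adapted to $B_R$, with $|\Phi|\ge1$ on $3B_R$ and Fourier support in $B(0,R^{-1})$. Put
\[
F_\theta=\Phi\,E(\psi_\theta f),\qquad F=\sum_\theta F_\theta,\qquad H_\theta(x')=\int|F_\theta(x)|^2dx_n,\qquad H=\sum_\theta H_\theta .
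\]
Apply Theorem \ref{SF} to the sums $\sum_j\pm F_\theta(\cdot+t_je_n)$ with random signs. Khintchine's inequality and a passage to the limit in Riemann sums give
\[
\int\Big(\int_{-\rho}^\rho|F(x+te_n)|^2dt\Big)^{\frac{m+1}m}dx
\la\int\Big(\int_{-\rho}^\rho\sum_\theta|F_\theta(x+te_n)|^2dt\Big)^{\frac{m+1}m}dx .
\]
On the right, the inner integral is at most $H(x')$, and its integral in $x_n$ is $2\rho H(x')$. So the right side is at most $2\rho\int H^{\frac{m+1}m}$. By Jensen's inequality on each $S$, the left side is at least
\[
\sum_S\rho^n\Big(\rho^{1-n}\int_S|F|^2\Big)^{\frac{m+1}m}=\rho\sum_S\Big(\rho^{-1}\int_S|F|^2\Big)^{\frac{m+1}m}.
\]
The Fourier transform of $H_\theta$ is the restriction of that of $|F_\theta|^2$ to $\xi_n=0$. It is therefore supported where $|\xi\cdot\omega_\theta|\lesssim R^{-1}$ and $|\xi|\lesssim R^{-1/2}$. Hence $H_\theta\lesssim H_\theta*\phi_\theta$. Also $\|H_\theta\|_1\lesssim R\|\psi_\theta f\|_2^2$. The lemma now follows from \eqref{dual}.
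\end{proof}

Let $J=3m$ and $\rho_j=R^{2^{-j}}$. For a $\rho_j$-cube $S$ with $1\le j\le J$, put
\[
\mathcal E_i(S)=\rho_j^{-1}\int_{R^{2\delta}S}|u_i|^2 .
\]
After pigeonholing, it is enough to integrate over a set $X\subset B$ with the following properties.
\begin{itemize}
\item $|u_i|\sim\alpha_i$ on $X$.
\item $D_1(Q)\sim a$ and $D_2(Q)\sim b$ for the $N$ cubes $Q$ that meet $X$.
\item For $1\le j\le J$, $\mathcal E_i(S)\sim d_{i,j}$ for each of the $N_j$ $\rho_j$-cubes $S$ that meet $X$.
\end{itemize}
All these quantities, and $|X|$, may be assumed to exceed $R^{-100n}$. Set $N_0=d_{1,0}=d_{2,0}=1$, and
\begin{gather*}
\alpha^2=\alpha_1\alpha_2,\qquad\Lambda^2=\Lambda_1\Lambda_2,\qquad d_j^2=d_{1,j}d_{2,j},\qquad\ell_j=N_jd_j,\\
\mu=\alpha^2|X|,\qquad\Gamma=\frac{\Lambda^2}{\alpha^2\mu^m}.
\end{gather*}
We must prove $\mu\alpha^{p-2}\la\Lambda^{p-2}$. Since $p-2=\frac2{m+c}$, this is the same as $\mu^c\la\Gamma$. Because $\alpha\lesssim1\lesssim\Lambda$, it holds if $\mu\la1$. So we may assume that $\mu>1$ and $\Gamma\le\mu^c$, and it suffices to deduce that $\mu\la1$.

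\emph{Step 1: $R\la\mu^5$.} Proposition \ref{key}, its symmetric version and Cauchy--Schwarz give
\[
\mu\alpha^{4/n}\sim\int_X|u_1u_2|^{1+2/n}\la(abN)^{2/n}.
\]
By \eqref{L2}, $\alpha_1^2\lesssim a$. So \eqref{H} yields $R^{m/2}\mu^{n/2}\alpha^2\alpha_1^2\la\Lambda_1^2$. Multiply by $\alpha_2^2\lesssim\Lambda_2^2$ and use $\Lambda\gtrsim1$. This gives $R^{m/2}\mu^{n/2}\alpha^6\la\Lambda^6$, that is,
\[
R^{m/2}\la\Gamma^3\mu^{5m/2-1}\le\mu^{5m/2}.
\]

\emph{Step 2: passing between scales.} Let $0\le j<J$, and let $S$ be a $\rho_j$-cube that meets $X$. Decompose $f_{i,\T_i}$ into wave packets at scale $\rho_j$, adapted to $S$. By \eqref{rev}, or by \eqref{orth} if $j=0$, the tubes meeting $S$ have total weight $\lesssim d_{i,j}$. By \eqref{rev} again, those meeting a $\rho_{j+1}$-cube that meets $X$ have total weight $\lesssim d_{i,j+1}$. Suppose that $X\cap S$ meets $N(S)$ of the $\rho_{j+1}$-cubes. Proposition \ref{key} at scale $\rho_j$ and Cauchy--Schwarz give
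\[
\int_{X\cap S}|u_1u_2|^{1+2/n}\la d_j^{m/n}\big(N(S)\,d_{j+1}^2\big)^{2/n}.
\]
Sum over $S$ by H\"older's inequality, and raise to the power $n/2$:
\[
\mu^{n/2}\alpha^2\la\ell_j^{m/2}\,\ell_{j+1}\,d_{j+1}.
\]
Each dilate $R^{2\delta}S$ is covered by $\la1$ cubes of the grid of $S$. So Lemma \ref{small} gives $N_{j+1}^md_{i,j+1}^{m+1}\la\Lambda_i^2$ for $i=1,2$, and hence $d_{j+1}\la\Lambda^2\ell_{j+1}^{-m}$. With $r_j=\mu/\ell_j$, the last two estimates combine to
\begin{equation}\label{rec}
r_j\la\Gamma^{2/m}\,r_{j+1}^{\,2(1-1/m)} .
\end{equation}

\emph{Step 3: iteration.} We have $r_0=\mu$. Also $\mu\sim\int_X|u_1u_2|\lesssim\rho_J\ell_J$ by Cauchy--Schwarz on each $\rho_J$-cube, so $r_J\lesssim R^{2^{-J}}$. Iterating \eqref{rec} gives
\[
\mu\la\Gamma^{A}R^{(1-1/m)^J},\qquad A=\frac2m\sum_{j<J}\Big(2-\frac2m\Big)^j\le2^J=8^m .
\]
Here $\Gamma^A\le\mu^{cA}\le\mu^{1/64}$ and $(1-1/m)^{3m}<1/20$. By Step 1, $\mu\la\mu^{1/64+1/4}$, so $\mu\la1$. This completes the proof of Proposition \ref{far}, and of Theorem \ref{loc}.

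\section{Local estimate implies global restriction}\label{global}

We remove the factor $R^\epsilon$ by Tao's method of sparse coverings \cite{T1}.

\begin{lemma}\label{eps}
If \eqref{loceq} holds for a pair with $2\le q\le p$, then $\BL(\tilde q,\tilde p)$ holds for all $\tilde q>q$ and $\tilde p>p$.
\end{lemma}

\begin{proof}
Suppose first that $|f_i|\le\mathbf 1_{F_i}$, where $F_i\subset U_i$. Then $\|f_i\|_{*,R}\lesssim1$ for all $R$, and $\|f_i\|_2\le|F_i|^{1/2}\lesssim|F_i|^{1/q}$. Put
\[
V=|Ef_1Ef_2|^{p/2}\,(|F_1||F_2|)^{-p/(2q)} .
\]

\emph{Sparse families.} Let $C_0=100n$. Consider at most $R$ cubes $B_j$ of side $R$, whose centers are $\gtrsim R^{C_0}$ apart. Let $\chi$ be a fixed smooth annular cutoff equal to $1$ on $\mathbb A$, and define $S_jg=\mathbf 1_{R^{2\delta}B_j}E(\chi g)$. Then $\|S_j\|^2\lesssim R^{1+2\delta}$ on $L^2$. The decay $|E(\chi^2)(x)|\lesssim|x|^{-m/2}$ gives $\|S_jS_k^*\|\lesssim R^{-1}$ for $j\ne k$. By Schur's test,
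\[
\sum_j\|S_jg\|_2^2\la R\|g\|_2^2 .
\]
Let $f_{i,j}$ be the sum of the wave packets of $f_i$, adapted to $B_j$, whose tubes meet $B_j$. By \eqref{orth} and \eqref{rev}, $\sum_j\|f_{i,j}\|_2^2\la|F_i|$ and $\|f_{i,j}\|_*\lesssim1$. Apply \eqref{loceq} to $f_{1,j},f_{2,j}$ on each $B_j$. Since $p\ge q$, we get
\begin{equation}\label{sparse}
\sum_j\int_{B_j}V\la1 .
\end{equation}

\emph{Arbitrary unions of unit cubes.} Let $Z$ be the set of centers of $N$ lattice unit cubes, with $N$ large, and fix an integer $L$. Put $R_0=N$ and $R_{l+1}=R_l^{C_0}$. For $z\in Z$, let $l(z)<L$ be the least $l\ge0$ such that $\#(Z\cap B(z,R_{l+1}))\le N^{(l+1)/L}$. For $l=l(z)$ we then also have $\#(Z\cap B(z,R_l))\ge N^{l/L}$.

Let $Z_l$ be a maximal $2R_l$-separated subset of $\{z:l(z)=l\}$. The open balls $B(y,R_l)$, $y\in Z_l$, are disjoint. So each point of $Z_l$ has at most $N^{1/L}$ points of $Z_l$ within distance $R_{l+1}/2$. Therefore $Z_l$ splits into $O(N^{1/L})$ subsets that are $R_{l+1}/2$-separated. The cubes of side $6R_l$ centered at the points of $Z_l$, $l<L$, cover the $N$ unit cubes.

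By \eqref{sparse}, the integral of $V$ over the unit cubes is $\lesssim LN^{1/L+C\delta C_0^L}$. Choosing $L$ large and then $\delta$ small, we bound it by $C_\epsilon N^\epsilon$ for any $\epsilon>0$.

\emph{Summation.} It follows that the $N$-th largest of the integrals of $V$ over lattice unit cubes is $O_\epsilon(N^{\epsilon-1})$. So these integrals form a sequence in $\ell^{\tilde p/p}$. The function $Ef_1Ef_2$ has bounded Fourier support and $p/2\ge1$, so $V\lesssim V*(1+|\cdot|)^{-2n}$. Hence $\|V\|_{\tilde p/p}\lesssim1$, that is,
\[
\|Ef_1Ef_2\|_{\tilde p/2}\lesssim(|F_1||F_2|)^{1/q}.
\]
If $\|f_i\|_{\tilde q}=1$, write $f_i$ as a sum over $j\ge0$ of functions bounded by $2^j$ and supported on sets of measure $\lesssim2^{-j\tilde q}$. Since $\sum_j2^{j(1-\tilde q/q)}<\infty$, the triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{below}]
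Theorem \ref{below} is case (iii) of Theorem \ref{loc} combined with Lemma \ref{eps}.

For Theorem \ref{main}, let $(q_2,p_2)$ be the pair in case (ii). In the coordinates $(1/q,1/p)$, the closure of the region given by \eqref{range} and $p>p_2$ is the convex polygon with vertices
\[
(0,0),\quad(1,0),\quad\Big(\frac12,\frac n{2(n+2)}\Big),\quad\Big(\frac1{q_2},\frac1{p_2}\Big),\quad\Big(0,\frac1{p_2}\Big).
\]
The estimate is trivial at the first two vertices. It holds arbitrarily near the third by Wolff's theorem, and arbitrarily near the last two by Theorem \ref{loc} and Lemma \ref{eps}. Bilinear interpolation gives the interior of the polygon. The cases $q=\infty$ and $p=\infty$ follow from H\"older's inequality. Using case (i) instead gives the range $p>p_1$ without Theorems \ref{Kak} and \ref{SF}.
\end{proof}

\section{Necessary conditions}\label{ex}

\begin{proof}[Proof of Theorem \ref{nec}]
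We may assume $p<\infty$. Below, $c>0$ is a small constant and $R\to\infty$. The upper sign refers to $f_1$ and the lower sign to $f_2$.

First let $f_1,f_2$ be the indicator functions of the boxes
\[
|\xi_1\mp\tfrac32|\le R^{-1},\qquad|\xi_j|\le R^{-1/2}\quad(j\ge2).
\]
Then $|Ef_i|\gtrsim R^{-n/2}$ on the box where $|x_1|,|x_n|\le cR$ and $|x_j|\le cR^{1/2}$ for $2\le j\le n-1$. This box has volume $\sim R^{(n+2)/2}$, which forces $\frac{n+2}p+\frac nq\le n$.

Next fix $2\le k\le n-1$, regard $\R^k$ as a subspace of $\R^{n-1}$, and let
\[
\mathcal H=\{(y,t)\in\R^k\times\R:|y|^2-t^2=1\}.
\]
For $\omega\in S^{k-1}$ near $\pm e_1$, let $\mathbf v(\omega)$ be the unit vector along the component of $e_2+\sum_{j\ge3}\omega_je_j$ orthogonal to $\omega$. Then
\[
\mathbf v(\omega)=e_2\mp\omega_2e_1+\sum_{j\ge3}\omega_je_j+O(|\omega\mp e_1|^2).
\]
The map $\Psi(\omega,t)=(\mathbf v(\omega)-t\omega,t)$ takes values in $\mathcal H$, and $\Psi(\pm e_1,0)=(e_2,0)$. At these two points its partial derivatives are $(\mp e_1,1)$, $(\mp e_1,0)$ and $(e_j,0)$ for $3\le j\le k$. They are linearly independent. So some neighborhood $\mathcal H_0$ of $(e_2,0)$ in $\mathcal H$ is covered by each of the two families of light rays
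\[
\{\Psi(\omega,t):|\omega\mp e_1|<\tfrac1{10},\ |t|<\tfrac12\}.
\]

Let $\omega$ run over a $cR^{-1/2}$-net of the cap $|\omega\mp e_1|<\frac1{10}$ in $S^{k-1}$, and let $r$ run over $[\frac54,\frac74]\cap R^{-1/2}\mathbb Z$. Put
\[
\varphi_{\omega,r}(\xi)=e^{-iR\,\mathbf v(\omega)\cdot\xi}\,\mathbf 1_{\{|\xi-r\omega|\le cR^{-1/2}\}} .
\]
Let $f_1$ and $f_2$ be the sums of these functions over the respective caps, with independent random signs. The supports of the terms have bounded overlap, so $\|f_i\|_q\lesssim R^{-(n-1-k)/(2q)}$.

Taylor expansion of $|\xi|$ at $r\omega$ shows that $|E\varphi_{\omega,r}(x)|\gtrsim R^{-(n-1)/2}$ whenever $|x_n|\le R$ and $|x'-R\mathbf v(\omega)+x_n\omega|\le R^{1/2}$. Let $x$ lie in the $cR^{1/2}$-neighborhood of $R\mathcal H_0$ in $\R^n$, a set of volume $\sim R^{(n+k)/2}$. Then these conditions hold for at least one $\omega$ in each cap, and for all $\sim R^{1/2}$ values of $r$. By Khintchine's inequality and independence,
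\[
\mathbb E\,|Ef_1(x)Ef_2(x)|^{p/2}\gtrsim R^{(\frac14-\frac{n-1}2)p}.
\]
Integrating in $x$, we see that $\BL(q,p)$ forces
\[
\frac{n+k}p+\frac{n-1-k}q\le n-\frac32 .
\]
The case $k=2$ is the second condition in \eqref{range}, and the case $k=n-1$ is $p\ge p_*$.
\end{proof}

\end{document}
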